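# Screw dislocations on glide directions: global existence through collisions and a sharp uniqueness criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blass, Fonseca, Leoni and Morandotti proved short-time existence for the Cermelli–Gurtin model of screw dislocations, and uniqueness at certain points of one or two ambiguity surfaces. We prove that every solution continues for all time through collisions and absorption at the boundary. It is ½-Hölder continuous, has finite length, and converges to an equilibrium. The exponent is optimal and the constants do not depend on the initial positions. We then give a uniqueness criterion for any number of ambiguity surfaces. Where no force vanishes, it is necessary and sufficient for uniqueness to hold stably. Finally, we show that uniqueness can fail for an open set of initial positions.

## 1. Introduction

### The model

We use the setting of [2, 4]. The domain $\Omega\subset\mathbb R^2$ is bounded and simply connected, with $C^{2,\alpha}$ boundary. The Burgers moduli $b_1,\dots,b_N$ are arbitrary nonzero real numbers. The positions $Z=(z_1,\dots,z_N)$ lie in
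$$D=\{Z\in\Omega^N: z_i\ne z_k\text{ for }i\ne k\}.$$
The elasticity tensor is $\mathbf L=\operatorname{diag}(\mu,\mu\lambda^2)$ with $\lambda,\mu>0$. Put $\Lambda=\operatorname{diag}(\lambda,1)$ and $\kappa=\mu\lambda/2\pi$. Let $G$ be the Dirichlet Green function of $\Lambda\Omega$, and write
$$2\pi G(\Lambda x,\Lambda y)=-\log|\Lambda(x-y)|+S(x,y).$$
The function $S$ is symmetric and real analytic on $\Omega^2$. The renormalized energy and the Peach–Köhler forces are
$$U=-\kappa\sum_{i<k}b_ib_k\log|\Lambda(z_i-z_k)|+\frac\kappa2\sum_{i,k}b_ib_kS(z_i,z_k),\qquad j=(j_1,\dots,j_N)=-\nabla U. \tag{1}$$
These are the forces of [2], written in terms of the stream function $\mu\lambda\sum_k b_kG(\Lambda x,\Lambda z_k)$ of the traction-free stress; compare [10].

The glide directions form a finite set $\mathcal G=-\mathcal G$ of unit vectors spanning $\mathbb R^2$. Let $h(\xi)=\max_{g\in\mathcal G}g\cdot\xi$, and let $\mathcal G(\xi)$ be the set of maximizers. The law of motion is
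$$\dot Z\in F(Z):=\prod_{i=1}^N h(j_i(Z))\operatorname{co}\mathcal G(j_i(Z)). \tag{2}$$
A solution is a locally absolutely continuous curve in $D$ that satisfies (2) almost everywhere. *Right uniqueness* holds at $Z_0$ if there is $\tau>0$ such that any two solutions with $Z(0)=Z_0$ agree on $[0,\tau]$ wherever both are defined.

We use three standard facts.

* $F$ is upper semicontinuous with nonempty compact convex values. Hence local solutions exist, and locally uniform limits in $D$ of solutions are solutions [9, §7].
* Since $c|\xi|\le h(\xi)\le|\xi|$, solutions satisfy
$$|\dot z_i|\le |j_i|,\qquad j_i\cdot\dot z_i=h(j_i)^2\ge c|j_i|^2. \tag{3}$$
* The map $\xi\mapsto h(\xi)\operatorname{co}\mathcal G(\xi)$ is the subdifferential of the convex function $h^2/2$ (see [1, 3]). Hence any two solutions $X,Y$ satisfy
$$(j(X)-j(Y))\cdot(\dot X-\dot Y)\ge0. \tag{4}$$

### Previous results

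**Existence.** Short-time existence is [2, Theorem 2.15]; we use the numbering of the arXiv version. Bonaschi, van Meurs and Morandotti [3] obtained solutions up to the first collision by minimizing movements. Their scheme does not describe annihilation or absorption at the boundary.

More is known without glide constraints, that is, for $\dot Z=-\nabla U$. Hudson and Morandotti [10] estimated collision times for a well-separated pair, and for a well-separated dislocation near the boundary. Van Meurs and Tardy [13, Proposition 2.1] proved that signed Coulomb particles in the whole plane have limits at collision times. Their proof uses the evolution of the mean and variance of a cluster, which depends on the velocity being linear in the force. This fails for (2). On the line, continuation with annihilation and Hölder estimates are known [6, 12]. For Hamiltonian point vortices, Hölder estimates are known under a non-neutrality hypothesis [7].

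**Uniqueness.** For (2), right uniqueness is proved in [2, Theorem 2.19] on one ambiguity surface under Filippov's condition. It is proved in [2, Theorem 3.1] on the intersection of two surfaces that attract from all four sides. Both results require all forces to be nonzero. The case of three or more surfaces is left open in [2, Remark 3.2]. In the general theory, Stewart [18] proved uniqueness for index-one differential variational inequalities with a symmetric positive definite coupling matrix. The corresponding matrix for (2) can be indefinite.

### New results

The *reduction* of a configuration in $\overline\Omega{}^N$ is defined as follows. Delete the dislocations on $\partial\Omega$. Replace each group of coincident dislocations by a single one carrying the sum of their moduli, and delete it if the sum is zero.

A *global solution* is a concatenation of maximal solutions covering $[0,\infty)$, each starting from the reduction of the final limit of the previous one. The empty configuration stays empty. This is the only restarting rule that makes the dislocation density $m(t)=\sum b_i\delta_{z_i(t)}$ continuous in the flat norm
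$$\|m\|=\sup\Big\{\int\phi\,dm:\ \operatorname{Lip}\phi\le1,\ \phi|_{\partial\Omega}=0\Big\}.$$

**Theorem 1 (global existence).** *The constants below depend only on $\Omega,\mathbf L,\mathcal G,b_1,\dots,b_N$ and, where indicated, on $p$.*

*(a) Every solution of (2), on any interval, has length at most $C$ and satisfies*
$$\int_s^t|\dot Z|^p\le C_p\,(t-s)^{1-p/2}\qquad(1\le p<2,\quad 0<t-s\le1).$$

*(b) If a maximal solution ends at a time $T<\infty$, then $Z(T-)$ exists and lies outside $D$. Every interior collision involves moduli of both signs.*

*(c) Every solution starting at time $0$ extends to a global solution. Every global solution has at most $N$ restarts and satisfies $\|m(t)-m(s)\|\le C|t-s|^{1/2}$. As $t\to\infty$, $m(t)$ converges to the density of a possibly empty configuration in which all forces vanish.*

The exponents are optimal. Take $\lambda=\mu=1$ and one dislocation on a glide ray of the unit disc. Its radius solves $\dot r=b^2r/(2\pi(1-r^2))$, so $\dot r\asymp(T-t)^{-1/2}$.

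To state the uniqueness theorem, fix $Z_0\in D$ and put
$$K=F(Z_0),\qquad H=\nabla^2U(Z_0),\qquad Q(v)=\tfrac12Hv\cdot v.$$
Call $v\in K$ *critical* if $Hv\cdot(u-v)\ge0$ for all $u\in K$. Every minimizer of $Q$ on the polytope $K$ is critical. Let $\mathcal G_i(v)$ be the set of minimizers of $g\cdot(Hv)_i$ over $g\in\mathcal G(j_i(Z_0))$, and put
$$W(v)=\prod_i\operatorname{span}\{g-g':g,g'\in\mathcal G_i(v)\}.$$
Our criterion is:

> **(U)** There is exactly one critical velocity $v^*$, and $H$ is positive definite on $W(v^*)$.

The second requirement is Robinson's strong second-order condition from optimization [16].

When no force vanishes at $Z_0$, these notions have a simple coordinate form. Let $I$ be the set of indices $i$ for which $\mathcal G(j_i(Z_0))$ has two elements $g_i^\pm$. For $i\in I$, let $e_i\in\mathbb R^{2N}$ have the entry $\frac12h(j_i(Z_0))(g_i^+-g_i^-)$ in slot $i$ and zero elsewhere. The $i$-th ambiguity set is locally $\{y_i=0\}$, where $y_i=j\cdot e_i$. If $v^0$ is the centre of $K$, then
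$$K=\Big\{v(s)=v^0+\sum_{i\in I}s_ie_i:\ s\in[-1,1]^I\Big\}.$$
Put
$$q(s)=Q(v(s)),\qquad M=\nabla^2q=(He_i\cdot e_k)_{i,k\in I},\qquad J(s)=\{i\in I:\partial_iq(s)=0\}.$$
Since $\nabla y_i(Z_0)=-He_i$, we have
$$\nabla y_i(Z_0)\cdot v(s)=-\partial_iq(s). \tag{5}$$
With $\operatorname{Sign}0=[-1,1]$, the velocity $v(s)$ is critical exactly when $s_i\in\operatorname{Sign}(-\partial_iq(s))$ for all $i\in I$. The second part of (U) says that the principal submatrix $M_{J(s)}$ is positive definite. We call a critical point $s$ *nondegenerate* if $M_{J(s)}$ is invertible and $|s_i|<1$ for $i\in J(s)$. Conditions on empty matrices are vacuous.

**Theorem 2 (uniqueness).** *For a solution with $Z(0)=Z_0$, put $V(t)=(Z(t)-Z_0)/t$.*

*(a) Every limit point of $V(t)$ as $t\downarrow0$ is critical. For at least one solution, $Q(V(t))\to\min_KQ$.*

*(b) Condition (U) implies right uniqueness at $Z_0$, and $\dot Z(0+)=v^*$.*

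*Assume now that no force vanishes at $Z_0$.*

*(c) Every nondegenerate critical velocity is the initial velocity of a solution. If all critical velocities are nondegenerate, right uniqueness holds if and only if there is exactly one of them.*

*(d) Condition (U) holds if and only if, for every sufficiently small symmetric matrix $B$, right uniqueness holds at $Z_0$ for the energy $U+\frac12B(Z-Z_0)\cdot(Z-Z_0)$.*

By (b), a global solution along which (U) always holds is the only global solution with its initial datum.

**Corollary 3.** *Suppose that no force vanishes at $Z_0$. Then (U) holds in each of the following cases.*

*(i) All the surfaces attract: $\sigma_i\nabla y_i(Z_0)\cdot v(\sigma)<0$ for all $\sigma\in\{\pm1\}^I$ and $i\in I$. In this case the solution stays on their intersection for a positive time.*

*(ii) There are $\ell\in I$ and $\bar s\in[-1,1]^I$ with $|\bar s_\ell|=1$ such that $M_{I\setminus\{\ell\}}$ is positive definite and*
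$$\nabla y_i(Z_0)\cdot v(\bar s)=0\quad(i\ne\ell),\qquad \bar s_\ell\,\nabla y_\ell(Z_0)\cdot v(\bar s)<0.$$

Case (i) with $|I|=2$ is [2, Theorem 3.1], and the general case settles the question in [2, Remark 3.2]. Here $M$ is positive definite, so this case is close to [18].

Case (ii) with $|I|=1$ is [2, Theorem 2.19]. In general it says that stable fine cross-slip of any number of dislocations has a unique continuation when it meets a further ambiguity surface transversally. Nothing is assumed about the far side of that surface, and $M$ may be indefinite.

Almost every initial position lies off the ambiguity surfaces, so one might expect uniqueness for almost every initial datum. This is false.

**Theorem 4.** *Let $N=1$ and $\lambda=\mu=1$. For every glide set there are a simply connected domain with analytic boundary and a nonempty open set of initial positions, each of which has a continuum of solutions. These solutions separate before reaching the boundary.*

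## 2. The energy is controlled by the force at every scale

Small distances do not imply large forces. For example, three dislocations of modulus $1$ at the vertices of an equilateral triangle, with one of modulus $-1$ at the centre, are in equilibrium in the isotropic plane at every scale. The next lemma shows that such clusters contribute only a bounded amount to the energy.

**Lemma 5.** *For each $R\in(0,1]$ there is a smooth function $U_R$ on $D$ such that*
$$|\nabla U-\nabla U_R|\le C/R,\qquad |U_R|\le C\log(2+R|\nabla U|), \tag{6}$$
*with $C$ independent of $R$. Moreover,*
$$|U|\le C\log(2+|\nabla U|),\qquad \min_i\operatorname{dist}(z_i,\partial\Omega)\ge \frac{c}{1+|\nabla U|}. \tag{7}$$

*Proof.* **Step 1: reduction to the disc.** Let $\varphi$ map $\Lambda\Omega$ conformally onto the unit disc. By the Kellogg–Warschawski theorem [15, §3.3], $\varphi$ extends to a $C^2$ diffeomorphism of the closures. With $w_i=\varphi(\Lambda z_i)$,
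$$U=\kappa E(w)-\frac\kappa2\sum_i b_i^2\log|\varphi'(\Lambda z_i)|,$$
where
$$E(w)=-\sum_{i<k}b_ib_k\log|w_i-w_k|+\frac12\sum_{i,k}b_ib_k\log|1-w_i\bar w_k|.$$
Thus $U-\kappa E$ is bounded with bounded gradient, and $1+|\nabla_ZU|\asymp1+|\nabla_wE|$.

Write $E=\sum_a c_a\log\rho_a$, where the *gaps* $\rho_a$ are the quantities $|w_i-w_k|$ and $|1-w_i\bar w_k|$ above. They satisfy $0<\rho_a\le2$ and $|\nabla\rho_a|\le2$. Define
$$E_R=\sum_a c_a\log\frac{\rho_a}{\rho_a+R},\qquad U_R=\kappa E_R(w).$$
Then $|\nabla(E-E_R)|\le C/R$, which gives the first part of (6). Also, $E-E_1$ is bounded.

**Step 2: one scale.** Consider configurations $w^n$ and positive numbers $\delta_n\to0$ with $\delta_n|\nabla E(w^n)|\to0$. Assume that each gap either is *small*, meaning $O(\delta_n)$, or satisfies $\rho_a/\delta_n\to\infty$. We claim that
$$\text{no gap }|1-w_i\bar w_k|\text{ is small, and}\qquad\sum_{\rho_a\text{ small}}c_a=0. \tag{8}$$
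We prove this by dilating clusters, as in the virial identities for vortices (see, e.g., [17]). We drop the superscript $n$.

The relation $|w_i-w_k|=O(\delta_n)$ partitions the indices into clusters. Call a cluster a *boundary cluster* if $1-|w_i|=O(\delta_n)$ for its members. We have
$$|1-w_i\bar w_k|^2=|w_i-w_k|^2+(1-|w_i|^2)(1-|w_k|^2),\qquad |1-w_i\bar w_k|\ge1-|w_i|.$$
So $|1-w_i\bar w_k|$ is small exactly when $i$ and $k$ belong to the same boundary cluster. In particular, each small gap belongs to a single cluster.

Fix a cluster $\mathcal C$ and $i_0\in\mathcal C$. We define a vector $\xi=O(\delta_n)$, with $\xi_i=0$ for $i\notin\mathcal C$, such that $\partial_\xi\log\rho_a\to1$ for every small gap of $\mathcal C$. If $\mathcal C$ is not a boundary cluster, take $\xi_i=w_i-w_{i_0}$. Otherwise put $p=w_{i_0}/|w_{i_0}|$ and use the Möbius field
$$\xi_i=\tfrac12(\bar pw_i^2-p)=\tfrac12\bar p(w_i-p)(w_i+p).$$
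In this case direct differentiation gives, for $i,k\in\mathcal C$,
$$\partial_\xi(w_i-w_k)=\tfrac12\bar p(w_i+w_k)\,(w_i-w_k),$$
$$\partial_\xi(1-w_i\bar w_k)=\tfrac12(\bar pw_i+p\bar w_k)\,(1-w_i\bar w_k).$$
Both prefactors tend to $1$, as required.

Small gaps of other clusters have zero derivative along $\xi$. A gap that is not small satisfies $\partial_\xi\log\rho_a=O(\delta_n/\rho_a)\to0$. Since $\partial_\xi E\to0$, the coefficients of the small gaps of $\mathcal C$ sum to zero. For a boundary cluster this sum equals $\frac12\sum_{i\in\mathcal C}b_i^2>0$, so there are no boundary clusters. This proves (8).

**Step 3: all scales.** We show that
$$|E_r(w)|\le C\quad\text{whenever }0<r\le1\text{ and }r|\nabla E(w)|\le1. \tag{9}$$
Suppose instead that $|E_{r_n}(w^n)|\to\infty$ along such pairs. Pass to a subsequence along which all ratios among $r_n$ and the gaps converge in $[0,\infty]$. Gaps with $\rho_a/r_n\not\to0$ contribute $O(1)$ to $E_{r_n}$.

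Divide the other gaps into classes $A_1,\dots,A_d$ of comparable size, in increasing order of size. Let $\delta_n^l=o(r_n)$ be a gap in $A_l$. Step 2 applies with $\delta_n=\delta_n^l$ and gives $\sum_{a\in A_1\cup\dots\cup A_l}c_a=0$ for each $l$. Hence $\sum_{a\in A_l}c_a=0$ for each $l$. The class $A_l$ therefore contributes
$$\Big(\sum_{a\in A_l}c_a\Big)\log(\delta_n^l/r_n)+O(1)=O(1).$$
This is a contradiction, so (9) holds.

For general $R$, take $r=R/(1+R|\nabla E|)$ in (9) and use $|E_R-E_r|\le C\log(R/r)$. This proves the second part of (6). The case $R=1$ gives the first part of (7).

If the second part of (7) failed, there would be an index $i$ and a sequence with $\delta_n:=1-|w_i^n|^2$ and $\delta_n(1+|\nabla E(w^n)|)\to0$. A subsequence would then contradict (8). ∎

## 3. Proof of Theorem 1

The main estimate uses only a speed bound and a dissipation bound. We state it with a general exponent, so that it also covers the power-law kinetics of [4].

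**Proposition 6.** *Let $A,\nu>0$, and let $Z$ be a locally absolutely continuous curve in $D$ such that, almost everywhere,*
$$|\dot Z|\le A(1+|\nabla U|)^\nu,\qquad \frac d{dt}U(Z)\le A-A^{-1}|\nabla U|^{\nu+1}.$$
*Then for $1\le p<1+1/\nu$ and $0<t-s\le1$,*
$$\int_s^t|\dot Z|^p\le C\,(t-s)^{1-p\nu/(\nu+1)},$$
*where $C$ does not depend on the curve.*

*Proof.* Fix $s<t$, choose $R$ with $R^{\nu+1}=t-s$, and put $\Gamma=2+R|\nabla U(Z)|$. Then $|\dot Z|\le A(\Gamma/R)^\nu$. The first part of (6) gives
$$R^{\nu+1}\,(U_R(Z))'\le A-A^{-1}(\Gamma-2)^{\nu+1}+C\Gamma^\nu\le C-c\,\Gamma^{\nu+1}.$$
Divide by $1+U_R^2$, which by (6) lies between $1$ and $C\log^2\Gamma$:
$$R^{\nu+1}\,(\arctan U_R(Z))'\le C-c\,\frac{\Gamma^{\nu+1}}{\log^2\Gamma}.$$
Since $\arctan$ is bounded, integration yields
$$\int_s^t\frac{\Gamma^{\nu+1}}{\log^2\Gamma}\le C(t-s).$$
As $p\nu<\nu+1$, it follows that $\int_s^t|\dot Z|^p\le CR^{-p\nu}(t-s)$. ∎

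**Proof of (a).** By (3), Proposition 6 applies with $\nu=1$ and gives the $L^p$ bound.

For the length bound we use Kurdyka's inequality [11, Theorem 1]. Let $f>0$ be a $C^1$ function on a bounded open set, definable in an o-minimal structure. Then there are $\varepsilon>0$ and a positive increasing $C^1$ function $\Psi$ on $(0,\infty)$ such that $\Psi'(f)|\nabla f|\ge1$ wherever $f<\varepsilon$. In particular, $\Psi'$ is integrable on $(0,\varepsilon)$.

We construct a finite set $\Sigma$ and a nonnegative Borel function $\theta\in L^1(\mathbb R)$ such that
$$\theta(U)\,|\nabla U|\ge1\quad\text{on }\{Z\in D:U(Z)\notin\Sigma\}. \tag{10}$$
It suffices to treat the following three regions separately and add the resulting functions.

* By (7), there is $L$ such that $|\nabla U|\ge\frac12e^{|U|/C}$ when $|U|>L$. For this region use $2e^{-|u|/C}$.
* Where $|U|\le L$ and $|\nabla U|\ge1$, use the indicator function of $[-L,L]$.
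* Where $|U|\le L$ and $|\nabla U|<1$, (7) gives $Z\in\omega^N$ for a fixed finite union of open discs $\omega\Subset\Omega$. By (1), the restriction of $U$ to $D\cap\omega^N$ is definable in the o-minimal structure $\mathbb R_{\rm an,exp}$ [8]. For each $u\in[-L,L]$, apply Kurdyka's inequality to $U-u$ and to $u-U$ on the subsets where they are positive. This gives a suitable integrable function on a punctured neighbourhood of $u$. Finitely many of the unpunctured neighbourhoods cover $[-L,L]$. Let $\Sigma$ be the set of their centres.

Along a solution, $U$ is nonincreasing and $-\dot U\ge c|\nabla U|^2$. At almost every time with $U\in\Sigma$ we have $\dot U=0$, and hence $\nabla U=0$. Therefore
$$\int|\dot Z|\,dt\le\int|\nabla U|\,dt\le C\int\theta(U)(-\dot U)\,dt\le C\|\theta\|_{L^1}. \tag{11}$$

**Proof of (b).** The limit exists by (a). It is not in $D$, since otherwise local existence would extend the solution.

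Let $\mathcal C$ be the set of all indices converging to a given interior point, and suppose that $|\mathcal C|\ge2$. Put
$$U^{\mathcal C}=-\kappa\sum_{i<k,\ i,k\in\mathcal C}b_ib_k\log|\Lambda(z_i-z_k)|.$$
By the maximum principle in $y$, $\nabla_xS(x,y)$ is bounded for $x$ in a compact subset of $\Omega$ and all $y\in\Omega$. Thus $\nabla_{z_i}U^{\mathcal C}=-j_i+O(1)$ for $i\in\mathcal C$ as $t\uparrow T$. By (3),
$$\frac d{dt}U^{\mathcal C}\le\sum_{i\in\mathcal C}\big(-c|j_i|^2+C'|j_i|\big)\le C''.$$
So $U^{\mathcal C}$ is bounded above near $T$. If the moduli in $\mathcal C$ all had the same sign, it would tend to $+\infty$.

**Proof of (c).** By (b), each restart is well defined and strictly reduces the number of dislocations. So there are at most $N$ restarts, and the last piece is defined up to $t=\infty$.

Only finitely many lists of moduli can occur, so the constants in (a) can be chosen the same for all pieces. On each piece, (a) gives $|Z(t)-Z(s)|\le C|t-s|^{1/2}$ for all $s,t$. Reduction does not change the action of $m$ on functions vanishing on $\partial\Omega$. Summing over the pieces gives the Hölder bound for $m$.

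On the last piece, (11) shows that $Z(t)$ has a limit $Z_\infty$, and that $\nabla U(Z(t_n))\to0$ for some $t_n\to\infty$. By (7), $Z_\infty\in\Omega^N$. Sum the forces $j_i(Z(t_n))$ over all dislocations with a given common limit. Their mutual singular forces cancel in pairs. If their total modulus is nonzero, (1) shows that the remaining terms converge to the force on the merged dislocation in the reduction of $Z_\infty$. That force is therefore zero. ∎

## 4. Proof of Theorem 2

This section uses only that $U$ is $C^3$ near $Z_0$, so it also applies to the perturbed energies in (d).

Fix a small closed ball about $Z_0$ on which $\mathcal G(j_i(Z))\subset\mathcal G(j_i(Z_0))$ for all $i$. Velocities are bounded there. Hence all curves considered below exist and remain in this ball on a common interval $[0,\tau_0]$.

### A monotonicity formula

Define
$$\gamma(v)=\max_{u\in K}Hv\cdot(v-u).$$
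This function is locally Lipschitz on $\mathbb R^{2N}$. On $K$ it is nonnegative and vanishes exactly at the critical velocities. The next lemma is analogous to the monotonicity of the potential along fictitious play in game theory [14].

**Lemma 7.** *Let $0\le\varepsilon<\tau_0$ and $v\in K$. Suppose that $Z(t)=Z_0+tv$ on $[0,\varepsilon]$ and that $Z$ solves (2) on $[\varepsilon,\tau_0]$. Then $V(t)=(Z(t)-Z_0)/t$ satisfies $\operatorname{dist}(V(t),K)\le Ct$ and*
$$\frac d{dt}Q(V)\le-\frac{|\gamma(V)|}{t}+C\quad\text{for a.e. }t>\varepsilon. \tag{12}$$
*The constant does not depend on $\varepsilon$, $v$ or $Z$.*

*Proof.* For a.e. $t>\varepsilon$, write $\dot z_i=h(j_i(Z))\hat g_i$ with $\hat g_i\in\operatorname{co}\mathcal G(j_i(Z))$. Put $u_i=h(j_i(Z_0))\hat g_i$. Then $u\in K$ and $|\dot Z-u|\le Ct$. Since $V(t)$ is the mean of $\dot Z$ over $[0,t]$ and $K$ is convex, we get $\operatorname{dist}(V,K)\le Ct$. In particular, $\gamma(V)\ge-Ct$.

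By construction, $u$ maximizes $u'\mapsto j(Z(t))\cdot u'$ on $K$. The function $u'\mapsto j(Z_0)\cdot u'$ is constant on $K$, and
$$j(Z(t))=j(Z_0)-tHV+O(t^2). \tag{13}$$
Hence $HV\cdot u\le\min_{u'\in K}HV\cdot u'+Ct$. Since $t\dot V=\dot Z-V$, we obtain
$$t\frac d{dt}Q(V)=HV\cdot(\dot Z-V)\le-\gamma(V)+Ct.$$
Together with $\gamma(V)\ge-Ct$, this gives (12). ∎

### Proof of (a)

Take $\varepsilon=0$. Since $Q(V)$ is bounded, (12) gives
$$\int_0^{\tau_0}|\gamma(V)|\,\frac{dt}t<\infty.$$
Since $t\dot V$ is bounded, $\gamma(V)$ is a Lipschitz function of $\log t$. Therefore $\gamma(V(t))\to0$ as $t\downarrow0$, and every limit point of $V$ is critical.

Next take a minimizer $v$ of $Q$ on $K$, and $\varepsilon>0$. The curves of Lemma 7 satisfy $Q(V(t))\le\min_KQ+Ct$ and are uniformly Lipschitz. As $\varepsilon\to0$, a subsequence converges uniformly to a solution starting at $Z_0$ with the same bound. Since $\operatorname{dist}(V,K)\to0$, this solution has $Q(V(t))\to\min_KQ$.

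### Proof of (b)

Under (U), $v^*$ is the unique minimizer of $Q$ on $K$. By (a), every solution has $V(0+)=v^*$. Lemma 7 then gives
$$Q(V(t))\le Q(v^*)+Ct,\qquad\operatorname{dist}(V(t),K)\le Ct.$$
By compactness, $V(t)\to v^*$ uniformly over all solutions. By (13) and the finiteness of $\mathcal G$, there is $\tau>0$ such that every solution satisfies
$$\mathcal G(j_i(Z(t)))\subset\mathcal G_i(v^*)\qquad(0<t\le\tau,\ 1\le i\le N).$$

Let $\Pi$ be the orthogonal projection onto $W(v^*)^\perp$, and fix $g_i\in\mathcal G_i(v^*)$. The last inclusion implies
$$\Pi\dot Z=\Pi\big(h(j_1(Z))g_1,\dots,h(j_N(Z))g_N\big)\quad\text{a.e. on }(0,\tau). \tag{14}$$
The right side is a Lipschitz function of $Z$. Since $H$ is positive definite on $\ker\Pi$, we can fix $\beta>0$ such that $H+\beta\Pi$ is positive definite.

Let $X,Y$ be two solutions starting at $Z_0$, and put
$$\xi=X-Y,\qquad \bar H(t)=\int_0^1\nabla^2U(Y+r\xi)\,dr,\qquad\Phi=(\bar H+\beta\Pi)\xi\cdot\xi.$$
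After decreasing $\tau$, independently of $X$ and $Y$, we have $\Phi\ge c|\xi|^2$ on $[0,\tau]$. The matrix $\bar H$ is symmetric and Lipschitz in time, so
$$\dot\Phi=2\bar H\xi\cdot\dot\xi+\dot{\bar H}\xi\cdot\xi+2\beta\,\xi\cdot\Pi\dot\xi.$$
Since $\bar H\xi=-(j(X)-j(Y))$, the first term is nonpositive by (4). The second term is at most $C|\xi|^2$, and so is the third, by (14). Thus $\dot\Phi\le C\Phi$ and $\Phi(0)=0$. By Gronwall's lemma, $X=Y$ on $[0,\tau]$.

### Proof of (c)

Near $Z_0$, the inclusion (2) reads
$$\dot Z=f(Z,\sigma):=f^0(Z)+\sum_{i\in I}\sigma_i\frac{h(j_i(Z))}{h(j_i(Z_0))}e_i,\qquad\sigma_i\in\operatorname{Sign}y_i(Z).$$
Here $f^0$ is Lipschitz and $f(Z_0,\sigma)=v(\sigma)$.

Let $s$ be a nondegenerate critical point, and put $J=J(s)$. Set $\sigma_i=s_i$ for $i\notin J$. The equations
$$\nabla y_i(Z)\cdot f(Z,\sigma)=0\qquad(i\in J)$$
are linear in $\sigma_J$, with Lipschitz coefficients. At $Z_0$ their matrix is $-M_J$ and their solution is $s_J$. So near $Z_0$ they have a Lipschitz solution $\sigma_J(Z)\in(-1,1)^J$.

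Solve the ordinary differential equation $\dot Z=f(Z,\sigma(Z))$ from $Z_0$. Along its solution, $y_i\equiv0$ for $i\in J$. For $i\in I\setminus J$, (5) and criticality give $s_iy_i(Z(t))>0$ for small $t>0$. Thus this curve solves (2) and has initial velocity $v(s)$.

It follows that two nondegenerate critical points give nonuniqueness. If there is only one critical point $s$, it is the minimizer. If it is also nondegenerate, it is interior in the variables indexed by $J(s)$. Then $M_{J(s)}$ is positive semidefinite and invertible, so (U) holds.

### Proof of (d)

The perturbation leaves $K$ unchanged and replaces $H$ by $H+B$. The vectors $v^0$ and $e_i$ are nonzero and mutually orthogonal. A quadratic polynomial in $s$ is a quadratic form in $(1,s)$. Hence every small perturbation of $q$ by a polynomial of degree at most two is produced by a small $B$.

Suppose that (U) holds, with critical point $s^*$ and $J=J(s^*)$. As $B\to0$, all critical points of the perturbed polynomial tend to $s^*$. For small $B$ they therefore satisfy $\partial_iq\ne0$ and $s_i=s_i^*$ for $i\notin J$. On the face defined by these equalities, the perturbed polynomial is strictly convex. Thus it has exactly one critical point, and that point has $J(s)\subset J$. So (U) persists, and (b) gives right uniqueness.

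Suppose that (U) fails. Then there is a critical point $s$, with $J=J(s)$, such that one of the following holds:

1. $q(s')\le q(s)$ for some other point $s'\in[-1,1]^I$;
2. $M_J$ is not positive definite.

Put $q_1=q-\varepsilon|\cdot-s|^2$, where $\varepsilon>0$ is small and $M_J-2\varepsilon\,\mathrm{Id}$ is invertible. In case 1 we have $q_1(s')<q_1(s)$. In case 2 the matrix $M_J-2\varepsilon\,\mathrm{Id}$ has a negative eigenvalue.

Choose $\tilde s$ near $s$ with $|\tilde s_i|<1$ for $i\in J$ and $\tilde s_i=s_i$ otherwise. Put $q_2=q_1(\,\cdot-\tilde s+s)$. Then $\tilde s$ is a nondegenerate critical point of $q_2$. It does not minimize $q_2$ on $[-1,1]^I$: in case 1 this follows by continuity if $\tilde s$ is close enough to $s$, and in case 2 it follows from the negative eigenvalue.

For the energy corresponding to $q_2$, parts (a) and (c) give two solutions along which $Q(V(t))$ has different limits. They differ at arbitrarily small times. Since $q_2$ can be taken arbitrarily close to $q$, the proof is complete. ∎

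## 5. Proof of Corollary 3

If $M$ is positive definite, then $q$ is strictly convex and (U) holds.

**(i)** By (5), $\sigma_i\partial_iq(\sigma)>0$ at every vertex $\sigma$. Since $\partial_iq(\sigma)=\partial_iq(0)+\sum_kM_{ik}\sigma_k$, a suitable choice of signs gives
$$M_{ii}>|\partial_iq(0)|+\sum_{k\ne i}|M_{ik}|.$$
As $M$ is symmetric, it is positive definite. Taking convex combinations of vertices shows that $s_i\partial_iq(s)>0$ whenever $|s_i|=1$. So the critical point is interior and nondegenerate, with $J=I$. The solution constructed in the proof of Theorem 2(c) then stays on all the surfaces.

**(ii)** After exchanging $g_\ell^\pm$ if necessary, we may assume that $\bar s_\ell=-1$. By (5), $\partial_iq(\bar s)=0$ for $i\ne\ell$, and $\delta:=-\partial_\ell q(\bar s)>0$.

Complete the square in the variables with $i\ne\ell$. This gives affine coordinates $(x,r)$ centred at $\bar s$, with $r=s_\ell+1\ge0$ on the cube, in which
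$$q=q(\bar s)+\tfrac12|x|^2-\tfrac12\beta r^2-\delta r$$
for some $\beta\in\mathbb R$. If $\beta<0$, then $M$ is positive definite and we are done. Assume that $\beta\ge0$.

At a critical point $(x,r)$, the gradient of $q$ is $(x,-\eta)$, where $\eta=\delta+\beta r>0$. Testing criticality against the point $\bar s$ gives $|x|^2\le\eta r$. Hence
$$\beta|x|^2\le\eta\beta r<\eta^2. \tag{15}$$

Let $(x,r)$ and $(x+\xi,r+\theta)$ be critical points, labelled so that $\theta\ge0$. Testing each against the other gives
$$x\cdot\xi\ge\eta\theta,\qquad (x+\xi)\cdot\xi\le(\eta+\beta\theta)\theta.$$
Subtracting, we get $|\xi|^2\le\beta\theta^2$. Therefore $\eta\theta\le\sqrt\beta\,|x|\,\theta$. By (15), $\theta=0$, and then $\xi=0$. So the critical point is unique.

Finally, let $(\xi,\theta)\ne0$ be a direction annihilated by the gradient at this point, so that $x\cdot\xi=\eta\theta$. Then $\xi\ne0$, and by (15),
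$$|\xi|^2-\beta\theta^2\ge|\xi|^2\big(1-\beta|x|^2/\eta^2\big)>0.$$
Every direction supported on $J(s)$ is annihilated by the gradient. Hence $M_{J(s)}$ is positive definite, and (U) holds. ∎

## 6. Proof of Theorem 4

We construct an ambiguity curve that first attracts and then repels. This mechanism is familiar for general Filippov systems [5]; here it is realized by the dislocation energy itself.

Choose coordinates $z=x+iy$ in which two adjacent glide directions are $g^\pm=(\cos\vartheta,\pm\sin\vartheta)$, with $0<\vartheta<\pi/2$. Define
$$P(w)=-\tfrac54w^2+\tfrac14w^8,\qquad\psi(w)=\int_0^we^{P(\zeta)}\,d\zeta.$$
On the closed unit disc, $|P|\le\frac32<\frac\pi2$. So $\operatorname{Re}\psi'>0$ on a slightly larger disc, and integration along segments shows that $\psi$ is injective there. Let $\Omega$ be the image of the unit disc. It has analytic boundary and is symmetric about the real axis.

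By Step 1 of Lemma 5, $U=\frac{b_1^2}{4\pi}u$, where
$$u(\psi(w))=\log(1-|w|^2)+\operatorname{Re}P(w).$$
By symmetry, $u_y=u_{xy}=0$ on the axis. For real $r\in[0,1)$, the chain rule gives, at the point $\psi(r)$,
$$\psi'(r)\,u_x=-\frac{2r}{1-r^2}+P'(r),$$
$$\psi'(r)^2\,u_{yy}=-\frac{2(1+rP'(r))}{1-r^2}-P''(r)+P'(r)^2.$$
Since $P'(r)=-\frac52r+2r^7<0$ on $(0,1)$, the force on the segment $(0,\psi(1))$ points in the positive $x$ direction. It therefore bisects $g^\pm$.

The right side of the second formula equals $\frac12$ at $r=0$. It tends to $-\infty$ as $r\to1$, because $1+P'(1)=\frac12$. Choose $0<x_1<x_2<\psi(1)$ such that $u_{yy}(x_1,0)>0$, and $u_{yy}(x,0)<0$ for all $x\in[x_2,\psi(1))$.

Near $(x_1,0)$, the only active glide directions are $g^\pm$, and $u_y$ has the sign of $y$. Hence $\frac d{dt}|y|\le-c<0$ while $y\ne0$, and the speed is bounded. So every solution starting in a sufficiently small disc about $(x_1,0)$ reaches the axis at a point of $(0,x_2)$.

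From there, the motion $\dot z=h(j)(\cos\vartheta,0)$ solves (2) and reaches every $x\in[x_2,\psi(1))$ in finite time. At each such point, $q(s)=q(0)+\frac12Ms^2$ with $M<0$. Thus $s=\pm1$ are nondegenerate critical points, and by Theorem 2(c) a solution can leave the axis there. Different departure points give different solutions. ∎

## References

1. R. Alicandro, L. De Luca, A. Garroni, M. Ponsiglione, *Dynamics of discrete screw dislocations on glide directions*, J. Mech. Phys. Solids 92 (2016).
2. T. Blass, I. Fonseca, G. Leoni, M. Morandotti, *Dynamics for systems of screw dislocations*, SIAM J. Appl. Math. 75 (2015), 393–419; arXiv:1410.6306.
3. G. A. Bonaschi, P. van Meurs, M. Morandotti, *Dynamics of screw dislocations: a generalised minimising-movements scheme approach*, European J. Appl. Math. 28 (2017), 636–655.
4. P. Cermelli, M. E. Gurtin, *The motion of screw dislocations in crystalline materials undergoing antiplane shear: glide, cross-slip, fine cross-slip*, Arch. Ration. Mech. Anal. 148 (1999), 3–52.
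5. A. Colombo, M. R. Jeffrey, *Nondeterministic chaos, and the two-fold singularity in piecewise smooth flows*, SIAM J. Appl. Dyn. Syst. 10 (2011), 423–451.
6. T. G. de Jong, P. van Meurs, *Hölder regularity for the trajectories of generalized charged particles in 1D*, arXiv:2311.08739.
7. M. Donati, L. Godard-Cadillac, *Hölder regularity for collapses of point vortices*, arXiv:2111.14230.
8. L. van den Dries, A. Macintyre, D. Marker, *The elementary theory of restricted analytic fields with exponentiation*, Ann. of Math. 140 (1994), 183–205.
9. A. F. Filippov, *Differential Equations with Discontinuous Righthand Sides*, Kluwer, 1988.
10. T. Hudson, M. Morandotti, *Properties of screw dislocation dynamics: time estimates on boundary and interior collisions*, arXiv:1703.02474.
11. K. Kurdyka, *On gradients of functions definable in o-minimal structures*, Ann. Inst. Fourier 48 (1998), 769–783.
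12. P. van Meurs, M. A. Peletier, N. Požár, *Discrete-to-continuum convergence of charged particles in 1D with annihilation*, arXiv:2009.05180.
13. P. van Meurs, Y. Tardy, *Strong well-posedness of a singular SDE for signed Coulomb particles*, arXiv:2605.16788.
14. D. Monderer, L. S. Shapley, *Fictitious play property for games with identical interests*, J. Econom. Theory 68 (1996), 258–265.
15. Ch. Pommerenke, *Boundary Behaviour of Conformal Maps*, Springer, 1992.
16. S. M. Robinson, *Strongly regular generalized equations*, Math. Oper. Res. 5 (1980), 43–62.
17. D. Smets, F. Bethuel, G. Orlandi, *Quantization and motion law for Ginzburg–Landau vortices*, Arch. Ration. Mech. Anal. 183 (2007), 315–370.
18. D. E. Stewart, *Uniqueness for index-one differential variational inequalities*, Nonlinear Anal. Hybrid Syst. 2 (2008), 812–818.
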